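# Noisy POVMs become jointly measurable at the projective threshold in all large dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under white noise, all projective measurements on $\mathbb C^d$ become jointly measurable exactly at visibility $r_d=(H_d-1)/(d-1)$, where $H_d=\sum_{k\le d}1/k$. Whether general measurements (POVMs) have the same threshold was known only for $d=2$. We prove that they do for every sufficiently large $d$. This gives the exact POVM steering threshold of isotropic states in those dimensions. We also prove an explicit, asymptotically sharp lower bound valid in every dimension.

## 1. The problem and the results

A POVM is a finite family $M=(M_a)$ of positive matrices with sum $I$. A set of POVMs is *jointly measurable* if all its members are classical post-processings of one parent measurement. Put
$$\Phi_r(X)=rX+(1-r)\operatorname{tr}(X)I/d .$$
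Let $r_d^*$ be the supremum of those $r$ for which the set of all POVMs $\Phi_r(M)$ is jointly measurable. This is the incompatibility-breaking threshold of the depolarizing channel [7]. It is also the threshold up to which the isotropic state $r|\phi^+\rangle\langle\phi^+|+(1-r)I/d^2$ has a local hidden state model for all POVMs [6].

**Previous results.**

- Wiseman, Jones and Doherty [3] showed that the threshold for projective measurements is $r_d$. Hence $r_d^*\le r_d$.
- Zhang and Chitambar, and independently Renner, proved $r_2^*=r_2=1/2$ [8].
- For general $d$, Almeida et al. [4], extending Barrett's model [5], proved $r_d^*\ge\frac{(3d-1)(d-1)^{d-1}}{(d+1)d^d}\sim\frac3{ed}$. Kotowski and Oszmaniec [9] proved $r_d^*\ge0.02\,r_d$.
- Zhang [10] reduced simulation of all POVMs at $r_d$ to a geometric inequality, which he left open for every $d>2$.
- Zhang and Chen [11] recently solved the companion problem for Werner states. Their model corresponds to the negative visibility $r=-1/d$ and does not determine $r_d^*$ for $d\ge3$.

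**The strength defect.** Gehér and Šemrl [1] study coexistence by probing an effect $B$ with rank-one projections $P=vv^*$. They use the Busch–Gudder strength [2]
$$\Lambda(B,P)=\max\{\lambda:\lambda P\le B\},$$
which equals $\langle v,B^{-1}v\rangle^{-1}$ for invertible $B$. The strength is a harmonic mean. It therefore lies strictly below the arithmetic mean $\operatorname{tr}BP$ unless $P$ commutes with $B$, and so rank-one probes detect non-commutativity.

Our measure of non-projectivity can be written in terms of this gap. Let $d\ge3$, $\tau=\log d$, and $M_a=w_aP_a$ with $w_a>0$ and $P_a=v_av_a^*$ rank-one projections. The effect $B_a=P_a+\tau^{-1}(I-P_a)$ is, to leading order, proportional to $\Phi_{r_d}(P_a)$. Define the *strength defect*
$$\Delta_a=\sum_bw_b\big[\operatorname{tr}B_aP_b-\Lambda(B_a,P_b)\big],\qquad \Delta=\frac1d\sum_aw_a\Delta_a .$$
It vanishes exactly when $M$ is a basis measurement, possibly with split outcomes. We show that a non-projective POVM can be simulated with a margin proportional to $\Delta$.

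Call a POVM *Haar-simulable* if its effects are $d\,\mathbb E[p_a(\psi)\psi\psi^*]$, where $\psi$ is a uniform unit vector, $p_a\ge0$ and $\sum_ap_a=1$. All such POVMs have a common parent.

**Theorem 1.** There are absolute constants $d_0$ and $c_0>0$ such that, for $d\ge d_0$ and every rank-one POVM $M$ on $\mathbb C^d$, the POVM $\Phi_r(M)$ is Haar-simulable whenever $0\le r\le r_d+c_0\Delta/d$. Consequently,
$$r_d^*=\frac{H_d-1}{d-1}\qquad(d\ge d_0).$$

The consequence follows from [3], since every POVM is a coarse-graining of a rank-one POVM. Thus for $d\ge d_0$ an isotropic state is unsteerable under all POVMs if and only if $r\le r_d$. In that range it is also Bell local for all POVMs.

**Theorem 2.** Let $E_1(x)=\int_x^\infty e^{-u}u^{-1}du$ and let $\gamma$ be Euler's constant. For every $d\ge2$,
$$r_d^*\ge\mu_d:=\frac1d\int_0^\infty\big(1-e^{-dE_1(x)}\big)dx\ge\frac{\log d+\gamma}{2d},$$
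and $\mu_d/r_d\to1$.

The last explicit bound exceeds those of [4] and [9] for all $d\ge4$. Numerically, $\mu_3\approx0.39$, compared with $8/27\approx0.30$ from [4] and the upper bound $r_3\approx0.42$.

The constant $d_0$ is effective but very large, and we have not computed it. The exact value of $r_d^*$ for $3\le d<d_0$ remains open.

## 2. Reduction to a Gaussian inequality

**Notation.** Write $\operatorname{av}_af(a)=\frac1d\sum_aw_af(a)$, so that $\operatorname{av}_aP_a=I/d$. Put $Q_a=I-P_a$. Let $g$ be a standard complex Gaussian vector in $\mathbb C^d$, and set $z_a=\langle v_a,g\rangle$ and $x_a=|z_a|^2$. Each $x_a$ is exponential with mean 1. Matrix norms are Hilbert–Schmidt unless marked otherwise, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

In Sections 2–5, $d$ is sufficiently large and $\kappa=\tau^{-1/4}$. The letters $C,c$ denote positive absolute constants, and $\varepsilon$ denotes a quantity of the form $C\tau^Ce^{-c\sqrt\tau}$. All three may change from line to line.

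Let $\delta_{ab}=1-\operatorname{tr}P_aP_b=\|P_a-P_b\|_{\rm op}^2$. Then $\sum_bw_b(1-\delta_{ab})=1$. The formula for the strength gives
$$\Delta_a=\sum_bw_b\Gamma(\delta_{ab}),\qquad \Gamma(\delta)=\frac{(\tau-1)^2\delta(1-\delta)}{\tau(1+(\tau-1)\delta)}.$$
We shall use
$$\tfrac14\delta(1-\delta)\le\Gamma(\delta)\le\min\{1-\delta,(\tau-1)\delta\},\qquad \delta\le C\kappa\,\Gamma(\delta)\ \text{ if }\delta<\kappa. \tag{1}$$
In particular $\Delta_a\le1$.

We use the standard dual formulation [10, 12]. The Haar-simulable POVMs with a given outcome set form a compact convex set with support function $(Y_a)\mapsto\mathbb E\max_a\langle g,Y_ag\rangle$. So $\Phi_r(M)$ is Haar-simulable if and only if, for all Hermitian $Y_a$,
$$\mathbb E\max_a\langle g,Y_ag\rangle\ge\operatorname{av}_a\operatorname{tr}Y_a+dr\lambda,\qquad \lambda=\operatorname{av}_a\operatorname{tr}Y_a(P_a-I/d). \tag{2}$$
If $\lambda\le0$, this holds because a maximum is at least an average. Otherwise, rescale the $Y_a$ and add a common matrix so that $\lambda=1-1/d$ and $\operatorname{av}_aY_a=I/d$. The right side becomes $1+r(d-1)$. Writing $Y_a=P_a+X_a$, we see that Theorem 1 follows from the next statement.

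**Proposition 3.** Suppose that
$$\operatorname{av}_aX_a=0,\qquad\operatorname{av}_a\operatorname{tr}X_aP_a=0. \tag{3}$$
Put $\ell_a=\langle g,X_ag\rangle$ and $q_a=x_a+\ell_a$. Then $\mathbb E\max_aq_a\ge H_d+c_0\Delta$.

To prove it, we sample a generally non-orthogonal basis from the $v_a$ and choose its index $A$ with the largest $x_a$. For a basis measurement this is the usual model [3, 4], and $\mathbb Eq_A=H_d$. In general $\mathbb Eq_A$ may be smaller. We show that the regret $\mathbb E[\max_aq_a-q_A]$ more than covers the shortfall. Since $\Delta$ can be arbitrarily small, the error estimates must vanish with it.

## 3. Maxima over admissible families

Let $v_1,\dots,v_n\in\mathbb C^d$ be unit vectors with Gram matrix $G$. Call them *admissible* if
$$d/2\le n\le d,\qquad |G_{ij}|^2\le1-\kappa\ \ (i\ne j),\qquad s_i:=\sum_{j\ne i}|G_{ij}|^2\le\tau .$$
Fix such a family. Put $\bar s=\frac1d\sum_is_i$ and $\varsigma_i=\sqrt{s_i}+\sqrt{\bar s}\le2\sqrt\tau$. Let $A$ be the almost surely unique index maximizing $x_i$.

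We need the following case of the geometric Brascamp–Lieb inequality in Gaussian form [13]. If unit vectors $u_j$ satisfy $\sum_ju_ju_j^*\le LI$ and $D_j\subset\mathbb C$ are Borel sets, then
$$\mathbb P(\langle u_j,g\rangle\in D_j\ \forall j)\le\prod_j\mathbb P(\langle u_j,g\rangle\in D_j)^{1/L}. \tag{4}$$

**Lemma 4.** Let $J\subset[n]$ with $|J|\ge d/5$. Condition on the component of $g$ in a subspace $\mathcal V$ of dimension at most 3. For any discs $D_j$ of radius at most $\sqrt m$, the conditional probability that $z_j\in D_j$ for all $j\in J$ is at most $C\Omega(m)^2$, where
$$\Omega(m)=\exp(-c\,de^{-m}/\tau^2).$$

*Proof.* We may assume $m\le\tau$. The matrix $\Sigma=\sum_{j\in J}P_j$ satisfies $\operatorname{tr}\Sigma^2\le2\tau|J|$. Let $\Pi$ project onto the span of $\mathcal V$ and the eigenvectors of $\Sigma$ with eigenvalue above $\tau^2$. Then
$$\operatorname{tr}\Sigma\Pi\le2|J|/\tau+3\tau^2\le3|J|/\tau .$$
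So $|\Pi v_j|^2\le6/\tau$ for at least half of the $j\in J$. For these $j$, the unit vectors $u_j$ along $(I-\Pi)v_j$ satisfy $\sum u_ju_j^*\le2\tau^2I$.

Given $\Pi g$, each such constraint confines $\langle u_j,g\rangle$ to a disc of squared radius at most $m/(1-6/\tau)\le m+12$. That disc has Gaussian measure at most $1-e^{-m-12}$. Apply (4). ∎

Fix $i$ and $m>0$. Let $\mathbb E_m$ denote expectation conditional on $z_i=\sqrt m$. For $j\ne i$ let $u_j=Q_iv_j/|Q_iv_j|$ and $h_{jk}=|\langle u_j,u_k\rangle|$. Then
$$h_{jk}\le\frac{|G_{jk}|+|G_{ji}G_{ki}|}{|Q_iv_j||Q_iv_k|},\qquad \sum_{k\ne j}h_{jk}^2\le4\tau^2,\qquad\sum_{j\ne k}h_{jk}^2\le2\tau d\,\varsigma_i^2. \tag{5}$$
The last two bounds follow from the first and $|Q_iv_j|^2\ge\kappa$. Put
$$F=1-e^{-m},\qquad k_m=me^{-m}/F\le1,\qquad\mathcal I=[\tau-4\log\tau,\,10\tau].$$
For $\ell(g)=\ell_0+\langle g,Xg\rangle$, write $\ell[W]=\ell_0+\operatorname{tr}XW$.

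**Lemma 5.** For every such $\ell$,
$$\Big|\mathbb E_m\Big[\ell\prod_{j\ne i}1_{x_j\le m}\Big]-F^{n-1}\ell\Big[I+(m-1)P_i-k_m\sum_{j\ne i}u_ju_j^*\Big]\Big|\le\beta(m)\,\varsigma_i\|\ell\|_2 ,$$
where $\beta=\varepsilon$ on $\mathcal I$ and $\beta(m)=Cd^3(1+m)^C\Omega(m)$ elsewhere.

*Proof.* We treat the constraints one at a time, in the manner of Lindeberg and Chen–Stein.

Let $y=Q_ig$, $y_j=\langle u_j,y\rangle$ and $p(y)=\ell(\sqrt m\,v_i+y)$. Then $\|p\|_2\le C(1+m)\|\ell\|_2$. For any projection $\Pi$ of rank at most 2, expanding $p$ gives
$$\mathbb E[p^2\mid\Pi y]^{1/2}\le C\|p\|_2(1+|\Pi y|^2). \tag{6}$$
The same holds for $p$ plus any constant. Note also that $e^{-m}\le\tau^4/d$ on $\mathcal I$.

*Step 1: centring the constraints.* We replace each condition $x_j\le m$ in turn by $|y_j|^2\le m$. Since $z_j=G_{ji}\sqrt m+|Q_iv_j|\,y_j$, the two conditions differ only when
$$m\theta_j\le|y_j|^2\le m/\theta_j,\qquad\theta_j=\frac{1-|G_{ji}|}{1+|G_{ji}|}\ge\frac\kappa4 .$$
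This interval has length at most $4m|G_{ji}|/\kappa$. Every other constraint, old or new, confines some $z_k$ to a disc of radius at most $\sqrt m$. Condition on $y_j$ and use Cauchy–Schwarz, (6) and Lemma 4. The total error is at most
$$C\kappa^{-1}(1+m)^3\,\Omega(m)\|\ell\|_2\sum_{j\ne i}|G_{ji}|e^{-m\theta_j}.$$

The sum is always at most $\sqrt{ds_i}$. On $\mathcal I$, the terms with $|G_{ji}|\le1/\tau$ contribute at most $Ce^{-m}\sqrt{ds_i}$. There are at most $\tau^2s_i$ other terms, each at most $e^{-m\kappa/4}$. Hence the sum is at most $\varepsilon\sqrt{s_i}$ on $\mathcal I$.

*Step 2: removing the constraints.* Put $\xi_j=\langle u_j,Xu_j\rangle$. For $J\subset[n]\setminus\{i\}$ define
$$I_J(y)=\prod_{k\in J}1_{|y_k|^2\le m},\qquad p_J=p-k_m\sum_{j\notin J\cup\{i\}}\xi_j,\qquad T_J=F^{n-1-|J|}\,\mathbb E[I_Jp_J].$$
Step 1 produced $T_{[n]\setminus\{i\}}$, and $T_\emptyset$ is the claimed main term. For $j\notin J\cup\{i\}$ and $\chi=1_{|y_j|^2>m}$,
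$$T_J-T_{J\cup\{j\}}=F^{n-2-|J|}\,\mathbb E[I_J\Xi],\qquad \Xi=(\chi-e^{-m})p_{J\cup\{j\}}-me^{-m}\xi_j .$$

Let $y'=y-y_ju_j$. The variable $\chi-e^{-m}$ is orthogonal to $1$ and $y_j$, and $\mathbb E[(\chi-e^{-m})|y_j|^2]=me^{-m}$. Hence $\mathbb E[\Xi\mid y']=0$, and we may replace $I_J(y)$ by $I_J(y)-I_J(y')$. Moreover,
$$|I_J(y)-I_J(y')|\le\sum_{k\in J}1_{\mathcal B_k}\big(I_{J\setminus\{k\}}(y)+I_{J\setminus\{k\}}(y')\big),$$
where $\mathcal B_k$ is the event that exactly one of $|\langle u_k,y\rangle|$ and $|\langle u_k,y'\rangle|$ exceeds $\sqrt m$.

Fix $k$ and let $h=h_{jk}$. Write $y_k=h\zeta+\sqrt{1-h^2}\,\zeta'$, where $\zeta,\zeta'$ are orthonormal coordinates of $y$ and $|\zeta|=|y_j|$. Put $R=|\zeta|^2+|\zeta'|^2$. For $0\le R_0\le2m$ we claim
$$\mathbb E[1_{\mathcal B_k}1_{R\ge R_0}(1+R)]\le C(1+m)^Che^{-R_0}.$$
For $h\ge1/2$ this follows from the Gamma(2) law of $R$. For $h<1/2$ and fixed $\zeta$, the event $\mathcal B_k$ confines $\zeta'$ to an annulus of area at most $Ch|\zeta|(\sqrt m+|\zeta|)$. Bound $(1+R)e^{-R}$ by its value at $\max(R_0,|\zeta|^2)$ and integrate over $\zeta$. This proves the claim.

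On $\mathcal B_k$ we have $R\ge m$. If also $\chi=1$, then $R\ge2m/(1+h)$, because $|y_j|^2+|y_k|^2\le(1+h)R$ and $|y_j|^2+|\langle u_k,y'\rangle|^2\le R$. Therefore
$$\mathbb E[1_{\mathcal B_k}(\chi+e^{-m})(1+R)]\le C(1+m)^Che^{-2m/(1+h)}.$$

Now condition on $\zeta,\zeta'$ and apply Cauchy–Schwarz and (6). If $|J|\ge d/4$, Lemma 4 supplies a factor $\Omega(m)$. Otherwise $F^{n-2-|J|}\le\Omega(m)$. Telescoping, the total error is at most
$$C(1+m)^C(1+dk_m)\,\Omega(m)\|\ell\|_2\sum_{j\ne k}h_{jk}e^{-2m/(1+h_{jk})}.$$

By (5), the sum is always at most $d^2\varsigma_i$. On $\mathcal I$ we have $dk_m\le\tau^C$, and we split the sum using (5).

- Pairs with $h_{jk}\le1/5$ contribute at most $e^{-5m/3}d\sqrt{2\tau d}\,\varsigma_i$.
- There are at most $50\tau d\varsigma_i^2$ pairs with $1/5<h_{jk}\le1-\kappa/4$. Each contributes at most $e^{-m}e^{-m\kappa/8}$.
- If $h_{jk}>1-\kappa/4$, then $|G_{ji}|$ or $|G_{ki}|$ exceeds $1/\tau$. There are at most $C\tau^4s_i$ such pairs. Each contributes at most $e^{-m}$.

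Each of the three totals is at most $\varepsilon\varsigma_i$. ∎

The natural size of $\langle g,Xg\rangle$ when $x_i\approx\tau$ is
$$N_i(X)=|\operatorname{tr}X(I+\tau P_i)|+\sqrt\tau\,|Q_iXv_i|+\|X\| .$$
Note that $\|\langle g,Xg\rangle\|_2\le|\operatorname{tr}X|+\|X\|\le2\tau N_i(X)$.

**Lemma 6.** Let $\Theta_i=I+(H_n-1)P_i-r_n\sum_{j\ne i}u_ju_j^*$. Then:

(a) $\big|n\,\mathbb E[\ell\,1_{A=i}]-\ell[\Theta_i]\big|\le\varepsilon\varsigma_i\|\ell\|_2$. In particular, $\mathbb P(A=i)\le4/d$.

(b) $\mathbb E[\langle g,Xg\rangle^21_{A=i}]\le CN_i(X)^2/d$.

(c) $|\mathbb Ex_A-H_n|\le\varepsilon\bar s$.

*Proof.* By phase invariance, conditioning on $x_i=m$ is equivalent here to using $\mathbb E_m$. Below $\mathcal I$ we have $\Omega\le e^{-c\tau^2}$, and above it $e^{-m}\le d^{-10}$. Hence
$$\int_0^\infty e^{-m}(1+|m-\tau|)^2\big(\beta+\sqrt\beta\big)dm\le\varepsilon/d. \tag{7}$$

(a) Integrate Lemma 5 against $ne^{-m}dm$. The density $ne^{-m}F^{n-1}$ is that of the maximum of $n$ independent exponentials, with mean $H_n$. The second largest has density $n(n-1)e^{-2m}F^{n-2}$ and mean $H_n-1$. This gives $\int ne^{-m}F^{n-1}k_m\,dm=r_n$.

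(b) Expanding in $y$ gives $(\mathbb E_m\langle g,Xg\rangle^4)^{1/4}\le C(1+|m-\tau|)N_i(X)$. By Cauchy–Schwarz and Lemma 5 with $\ell=1$, the expectation is at most
$$CN_i(X)^2\int_0^\infty e^{-m}(1+|m-\tau|)^2\big(F^{(n-1)/2}+\sqrt{\varsigma_i\beta}\big)dm .$$
Use $F^{(n-1)/2}\le\exp(-e^{\tau-m}/5)$ and (7).

(c) Let $v_i(t)\in\mathbb C^n\subset\mathbb C^d$ be the columns of $(I+t(G-I))^{1/2}$, for $0\le t\le1$. They are admissible, with $s_i(t)\le s_i$. Since $I+t(G-I)\ge(1-t)I$,
$$\sum_i|\dot v_i|^2\le\frac{d\bar s}{4(1-t)}.$$
For $t<1$ we have $\frac d{dt}\mathbb Ex_A=\sum_i\mathbb E[\langle g,\dot P_ig\rangle1_{A=i}]$. The matrix $\dot P_i$ is off-diagonal with respect to $P_i$, whereas $\Theta_i$ commutes with $P_i$. So $\operatorname{tr}\dot P_i=\operatorname{tr}\dot P_i\Theta_i=0$. By (a), the derivative has modulus at most
$$\frac\varepsilon d\sum_i\varsigma_i|\dot v_i|\le\frac{\varepsilon\bar s}{\sqrt{1-t}}.$$
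Integrate from $t=0$, where $\mathbb Ex_A=H_n$. ∎

Call $j$ a *neighbour* of a unit vector $v$ if $|\langle v,v_j\rangle|>1/\tau$. Any $v$ has at most $4\tau^5$ neighbours in an admissible family. Indeed, the Gram matrix of $k$ neighbours has operator norm at least $k/\tau^2$ and at most $1+\sqrt{k\tau}$.

**Lemma 7.** Fix $K\ge0$, put $\tau_1=\tau+K$, and let $d$ be large in terms of $K$. Condition on the component $g_0$ of $g$ in some subspace. Let $J$ be a family of at most $2d$ unit vectors. Suppose that $|\langle v,g_0\rangle|\le(1-\kappa/10)\sqrt{\tau_1}$ for all $v\in J$, and that $|\langle v,g_0\rangle|\le10/\sqrt\tau$ for all but at most $\tau^6$ of them. Then $\max_{v\in J}|\langle v,g\rangle|^2>\tau_1$ with conditional probability at most $3e^{30-K}$.

*Proof.* Each $v$ exceeds the level with probability at most $\exp(-(\sqrt{\tau_1}-|\langle v,g_0\rangle|)^2)$. These bounds sum to at most $2e^{30-K}+\tau^6e^{-\sqrt\tau/100}$. ∎

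## 4. Sampling a basis from the POVM

Return to Proposition 3. The matrix $(\sqrt{w_aw_b}\langle v_a,v_b\rangle)_{a,b}$ is an orthogonal projection of rank $d$. It defines a determinantal random set $S_0$ of exactly $d$ outcomes: $\mathbb P(T\subset S_0)$ is the principal minor indexed by $T$ [14]. Thus
$$\mathbb P(a\in S_0)=w_a,\qquad\mathbb P(a,b\in S_0)=w_aw_b\delta_{ab}\quad(a\ne b).$$
For disjoint $T,T'$, Fischer's determinant inequality gives
$$\mathbb P(T\cup T'\subset S_0)\le\mathbb P(T\subset S_0)\,\mathbb P(T'\subset S_0). \tag{8}$$

Call $a\in S_0$ *bad* if $\delta_{ab}<\kappa$ for some $b\in S_0\setminus\{a\}$, or if $\sum_{b\in S_0\setminus\{a\}}(1-\delta_{ab})>\tau$. Let $S$ consist of the remaining elements if there are at least $d/2$ of them, and let $S=\emptyset$ otherwise. A nonempty $S$ is admissible. We take $S_0$ independent of $g$, and put $n=|S|$ and $\rho=1-n/d$. Set $\bar s=0$ when $S=\emptyset$.

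**Lemma 8.** We have $\mathbb E\rho\le C\kappa\Delta$ and $\mathbb E\bar s\le4\Delta$. If $T=\{a\}$, or $T=\{a,b\}$ with $\delta_{ab}\ge1/2$, then
$$\mathbb P(T\not\subset S\mid T\subset S_0)+\mathbb E[\rho\mid T\subset S_0]\le C\kappa .$$

*Proof.* Put $f_{ab}=1_{\delta_{ab}<\kappa}+(1-\delta_{ab})/\tau$. For $a\in S_0$,
$$1_{a\text{ bad}}\le\sum_{b\in S_0\setminus\{a\}}f_{ab},\qquad\text{and}\qquad\rho\le\frac2d\,\#\{\text{bad elements}\}.$$
By (1), $\sum_bw_b\delta_{ab}f_{ab}\le C\kappa\Delta_a$. This gives the bound on $\mathbb E\rho$. Similarly, $\mathbb E\bar s\le\operatorname{av}_a\sum_bw_b\delta_{ab}(1-\delta_{ab})\le4\Delta$.

Now condition on $T\subset S_0$. For $a\in T$ and $j\notin T$, (8) bounds the conditional probability of $j\in S_0$ by $2w_j\delta_{aj}$. So the expected sum of $f$ over sampled pairs meeting $T$ is at most $C\kappa$. By (8) again, pairs disjoint from $T$ contribute at most $C\kappa d$. Finally, $T\not\subset S$ requires either a bad element in $T$ or $\rho=1$. ∎

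For $S\ne\emptyset$, let $A$ maximize $x_a$ over $S$. Define
$$\mathcal R=\mathbb E\big[1_{S\ne\emptyset}(\max_aq_a-q_A)\big],\qquad N_a=N_a(X_a),\qquad\mathcal N=\operatorname{av}_a\frac{N_a^2}{1+N_a}.$$
The maximum in $\mathcal R$ is over all outcomes. Let $V=\mathbb E\max_aq_a$.

**Lemma 9.** $(1-\mathbb E\rho)(V-H_d)\ge\frac12\mathcal R-C\sqrt\kappa\,(\Delta+\mathcal N)$.

*Proof.* For fixed nonempty $S$,
$$\frac nd(V-H_d)=\frac nd\mathbb E_g[\max_aq_a-q_A]+\frac nd(\mathbb E_gx_A-H_d)+\frac1d\sum_{a\in S}n\,\mathbb E_g[\ell_a1_{A=a}].$$
Average over $S$, taking every term to be zero when $S=\emptyset$. The first term contributes at least $\mathcal R/2$. By Lemma 6(c), the second is at least $-\rho-\varepsilon\bar s$, so it contributes at least $-C\kappa\Delta$.

For the third term, put $L_a=\operatorname{tr}X_a(I+(H_d-1)P_a-r_dQ_a)$. Then $|L_a|\le CN_a$, and (3) gives $\mathbb E\sum_{a\in S_0}L_a=0$. For $a\in S$,
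$$\Big\|\sum_{j\in S\setminus\{a\}}u_ju_j^*-Q_a\Big\|^2=\sum_{j\ne k}h_{jk}^2+d-n\le d(2\tau\varsigma_a^2+\rho).$$
Also $H_d-H_n\le2\rho$, $r_n\le C\tau/d$ and $|r_n-r_d|\le C\rho\tau/d$. Lemma 6(a) therefore yields
$$\big|n\,\mathbb E_g[\ell_a1_{A=a}]-L_a\big|\le N_a(C\sqrt\rho+\varepsilon\varsigma_a).$$
So the third term contributes at least $-\operatorname{av}_aN_ae_a$, where
$$e_a=\mathbb E\big[C1_{a\notin S}+C\sqrt\rho+\varepsilon\varsigma_a1_{a\in S}\ \big|\ a\in S_0\big].$$
By Lemma 8 and Jensen's inequality,
$$e_a\le C\sqrt\kappa,\qquad\operatorname{av}_ae_a^2\le C\,\mathbb E\rho+\varepsilon\,\mathbb E\bar s\le C\kappa\Delta .$$
When $N_a\le1$, use $N_ae_a\le\sqrt\kappa N_a^2+e_a^2/\sqrt\kappa$. When $N_a>1$, use $N_ae_a\le C\sqrt\kappa N_a$. ∎

## 5. The regret dominates both errors

Choose an absolute constant $c_1\in(0,1)$ with the following two properties.

- If $\mathbb EZ=0$ and $\|Z\|_4\le6\|Z\|_2$, then each of $Z$ and $-Z$ is at least $c_1\|Z\|_2$ with probability at least $c_1$. This follows from the Hölder and Paley–Zygmund inequalities, since $\mathbb EZ_\pm=\frac12\mathbb E|Z|$.
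- A standard complex Gaussian $\zeta$ satisfies $\mathbb P(\operatorname{Re}\zeta\le-1,\ |\zeta|\le2)\ge c_1$.

Fix $K$ in Lemma 7 so that $3e^{30-K}\le c_1/2$.

**Lemma 10.** $\mathcal N\le C\mathcal R$.

*Proof.* We collect regret from near ties between two elements of $S$.

*Step 1: generic pairs.* Call $(a,b)$ *generic* if
$$\operatorname{tr}P_aP_b+\sum_jw_j\operatorname{tr}(P_aP_j)\operatorname{tr}(P_jP_b)\le d^{-1/2}.$$
The left side has $\operatorname{av}_b$ equal to $2/d$. So for each $a$, the non-generic $b$ have $\operatorname{av}$-measure at most $2d^{-1/2}$.

Let $(a,b)$ be generic. Given $a,b\in S_0$, the expected number of common neighbours of $v_a$ and $v_b$ in $S_0$ is at most $\tau^4d^{-1/2}$, by (8). By Lemma 8, with probability at least $w_aw_b/2$ the set $S$ contains $a,b$ and no common neighbour of them. Fix such an $S$.

*Step 2: the regret from one pair.* Let $\tilde v_a,\tilde v_b$ be the basis dual to $v_a,v_b$ in their span. Let $\Pi$ project onto the orthogonal complement of that span. Then $g=z_a\tilde v_a+z_b\tilde v_b+y$, with $y=\Pi g$ independent of $z_a,z_b$. Each $\tilde v$ is within $Cd^{-1/4}$ of the corresponding $v$.

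Restrict to $x_a,x_b\in[\tau_1,\tau_1+1]$. There the law of $(z_a,z_b)$ dominates $c/d^2$ times the law in which $x_a$, $x_b$ and the two phases are independent and uniform. We compute under the latter law.

For each value of $(z_a,z_b)$, Lemma 7 applies to $S\setminus\{a,b\}$. Indeed,
$$|\langle v_j,g-y\rangle|\le\sqrt{\tau_1+1}\,(|G_{ja}|+|G_{jb}|)+d^{-1/5},$$
where one of the two overlaps is at most $1/\tau$ and the other is at most $1-\kappa/2$. Both are at most $1/\tau$ except for at most $8\tau^5$ indices.

Put $X=X_a-X_b$ and $\tilde X_{jk}=\langle\tilde v_j,X\tilde v_k\rangle$ for $j,k\in\{a,b\}$. Then
$$q_a-q_b=p(x_a)+\lambda(x_b-x_a)+Z,$$
where
$$p(x)=\operatorname{tr}\Pi X+x(\tilde X_{aa}+\tilde X_{bb}),\qquad\lambda=\tilde X_{bb}-1,$$
$$Z=2\operatorname{Re}\big(\bar z_az_b\tilde X_{ab}+\bar z_a\langle X\tilde v_a,y\rangle+\bar z_b\langle X\tilde v_b,y\rangle\big)+\big(\langle y,Xy\rangle-\operatorname{tr}\Pi X\big).$$
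Given $x_a,x_b$, the four summands of $Z$ are centred and orthogonal, and each has $L^4$ norm at most three times its $L^2$ norm. Hence $\|Z\|_4\le6\sigma$, where
$$\sigma^2=\|Z\|_2^2=2x_ax_b|\tilde X_{ab}|^2+2x_a|\Pi X\tilde v_a|^2+2x_b|\Pi X\tilde v_b|^2+\|\Pi X\Pi\|^2 .$$
Writing $p'$ for the slope of $p$, define
$$\nu_{ab}=|p(\tau)|+|p'|+\tau|\tilde X_{ab}|+\sqrt\tau\big(|\Pi X\tilde v_a|+|\Pi X\tilde v_b|\big)+\|\Pi X\Pi\| .$$
Set $\nu_{ab}=0$ for non-generic pairs.

Since $p$ is affine, there is an absolute $c_2>0$ such that $|p(x_a)|+c_1\sigma\ge2c_2\nu_{ab}$ for all $x_a$ in a subset of $[\tau_1+\frac14,\tau_1+\frac34]$ of length at least $\frac14$. Fix such an $x_a$. If $p(x_a)\ge0$, take
$$0<x_b-x_a\le\min\{1/4,\ c_2\nu_{ab}/(1+|\lambda|)\}.$$
With conditional probability at least $c_1/2$, we have $Z\ge c_1\sigma$ and $x_j\le\tau_1$ for all other $j\in S$. Then $A=b$, while $q_a-q_b\ge c_2\nu_{ab}$. If $p(x_a)<0$, reverse the signs of $x_b-x_a$ and $Z$. Then $A=a$, while $q_b-q_a\ge c_2\nu_{ab}$.

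These events are disjoint for distinct unordered pairs, and $|\lambda|\le1+2N_a+2N_b$. Summing over pairs and applying Cauchy–Schwarz gives
$$\mathcal R\ge c\operatorname{av}_a\operatorname{av}_b\frac{\nu_{ab}^2}{1+N_a+N_b+\nu_{ab}}\ge c\operatorname{av}_a\frac{U_a^2}{1+\bar N+N_a+U_a}. \tag{9}$$
Here $U_a=\operatorname{av}_b\nu_{ab}$, and a bar denotes $\operatorname{av}_a$.

*Step 3: recovering $N_a$.* Put $\omega_{ab}=C\tau d^{-1/4}$ for generic pairs and $\omega_{ab}=C\tau$ otherwise. This kernel is symmetric, and $\operatorname{av}_b\omega_{ab}\le C\tau d^{-1/4}$. With $X=X_a-X_b$, each of
$$|\operatorname{tr}X(P_a+P_b)|,\quad|\operatorname{tr}X(I+\tau P_a+\tau P_b)|,\quad\sqrt\tau|Q_aXv_a|,\quad\|X\|-2|\operatorname{tr}XP_b|$$
is at most $C\nu_{ab}+\omega_{ab}(N_a+N_b)$. For an orthogonal generic pair, this is read off from the block form of $X$. For any generic pair, replacing $v_a,v_b$ and their duals by a nearby orthonormal basis of their span costs at most $C\tau d^{-1/4}\|X\|$. For other pairs, it follows from the definition of $N_a$ and $N_b$.

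Let $W_a$ be the $\operatorname{av}_b$ of this upper bound, and let $\lambda_a=\operatorname{tr}X_aP_a$. Average the four estimates over $b$, using (3), $\operatorname{av}_bP_b=I/d$ and $\operatorname{tr}|X_a|\le\sqrt d\,N_a$. We obtain
$$|\lambda_a|\le W_a+\frac{N_a}{\sqrt d},\qquad|\operatorname{tr}X_a(I+\tau P_a)|\le W_a+\frac{\tau N_a}{\sqrt d},$$
$$\sqrt\tau|Q_aX_av_a|\le W_a,\qquad\|X_a\|\le W_a+\frac{2N_a}{\sqrt d}+2\operatorname{av}_b|\lambda_b| .$$
Together these give
$$N_a\le C(U_a+\bar U)+d^{-1/5}(N_a+\bar N)+C\operatorname{av}_b\omega_{ab}N_b. \tag{10}$$

The function $\Psi(u)=u^2/(1+\bar N+u)$ is increasing and convex, and $\Psi(\theta u)\le\max(\theta,\theta^2)\Psi(u)$. Apply $\Psi$ to (10), use Jensen's inequality, and average over $a$. The terms involving $N$ on the right contribute at most $Cd^{-1/5}\operatorname{av}\Psi(N_a)$ and can be absorbed. Hence $\operatorname{av}\Psi(N_a)\le C_3\operatorname{av}\Psi(U_a)$ for an absolute $C_3\ge1$.

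For $0<\theta<1$, separating the cases $U_a\le\theta N_a$ and $U_a>\theta N_a$ gives
$$\Psi(U_a)\le\theta\Psi(N_a)+\frac2\theta\cdot\frac{U_a^2}{1+\bar N+N_a+U_a}.$$
Taking $\theta=1/(2C_3)$ and using (9), we get $\operatorname{av}\Psi(N_a)\le C\mathcal R$.

If $\bar N\le1$, then $\mathcal N\le2\operatorname{av}\Psi(N_a)$. If $\bar N>1$, then $\mathcal N\le\bar N\le3\Psi(\bar N)\le3\operatorname{av}\Psi(N_a)$. ∎

**Lemma 11.** $\Delta\le C(\mathcal R+\mathcal N)$.

*Proof.* Let $(S_0',S')$ be an independent copy of $(S_0,S)$. Let $A'$ be the maximizer in $S'$ for the same vector $g$. We bound
$$\mathcal D=\mathbb E\big[1_{S,S'\ne\emptyset}\min\{1,(x_A-x_{A'})^2\}\big]$$
from both sides.

*Upper bound.* We have
$$\min\{1,(x_A-x_{A'})^2\}\le C\big(|q_A-q_{A'}|+\min\{1,\ell_A^2\}+\min\{1,\ell_{A'}^2\}\big).$$
The difference $|q_A-q_{A'}|$ is at most the sum of the two regrets. By Lemma 6(a) and (b),
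$$\mathbb E_g\min\{1,\ell_A^2\}\le\frac Cd\sum_{a\in S}\min\{1,N_a^2\}.$$
Therefore $\mathcal D\le C(\mathcal R+\mathcal N)$.

*Lower bound.* Fix nonempty $S,S'$ and $a\in S$. Condition on $z_a$ with $x_a\in[\tau_1+1,\tau_1+2]$, an event of probability at least $c/d$. By Lemma 7, with conditional probability at least $1-c_1/2$, every $j\in S\cup S'$ with $\delta_{aj}\ge\kappa/4$ has $x_j\le\tau_1$. On that event $A=a$.

Since $\sqrt\delta$ satisfies the triangle inequality, at most one $b\in S'$ has $\delta_{ab}<\kappa/4$. If there is one, then
$$x_b=\big|\sqrt{(1-\delta_{ab})x_a}+\sqrt{\delta_{ab}}\,\zeta\big|^2$$
for a standard complex Gaussian $\zeta$. When $\operatorname{Re}\zeta\le-1$ and $|\zeta|\le2$, this is at most $x_a-\sqrt{\tau\delta_{ab}}$.

So with conditional probability at least $c_1/2$, we have $A=a$ and
$$(x_A-x_{A'})^2\ge\eta_a:=\min\{1,\ \tau\min_{b\in S'}\delta_{ab}\}.$$
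These events are disjoint for distinct $a$. Since $\mathbb P(a\in S)\ge w_a/2$, it follows that $\mathcal D\ge c\operatorname{av}_a\mathbb E[\eta_a1_{S'\ne\emptyset}]$.

Finally, $\eta_a\ge1-\sum_{b\in S_0'}(1-\tau\delta_{ab})_+$. By (1), the expectation of the right side is
$$\sum_bw_b\big[(1-\delta_{ab})-(1-\tau\delta_{ab})_+\big]=\sum_bw_b\min\{1-\delta_{ab},(\tau-1)\delta_{ab}\}\ge\Delta_a .$$
As $\mathbb P(S'=\emptyset)\le\mathbb E\rho\le C\kappa\Delta$, we get $\mathcal D\ge c(1-C\kappa)\Delta$. ∎

**Proof of Proposition 3 and Theorem 1.** Lemmas 10 and 11 give $\Delta+\mathcal N\le C\mathcal R$. Since $\kappa\to0$, Lemma 9 gives, for all sufficiently large $d$,
$$(1-\mathbb E\rho)(V-H_d)\ge\mathcal R/4\ge c_0\Delta .$$
Because $0<1-\mathbb E\rho\le1$, we conclude that $V\ge H_d+c_0\Delta$. No constant depends on $M$, on its number of outcomes, or on the $X_a$. ∎

## 6. Proof of Theorem 2

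We combine stick-breaking [15] with a mean-preserving update along one rank-one direction. A related update appears in the Werner-state model of [11].

Fix $P=vv^*$. Let $\psi$ be a uniform unit vector, and let $B\sim\mathrm{Beta}(1,d)$ be independent of it. Put $z=\sqrt{1-B}\,\langle v,\psi\rangle$. Draw $z'$ on the circle of radius $\sqrt{|z|^2+B}$ about $0$, according to harmonic measure from $z$, so that its conditional mean is $z$. The unit vector
$$\psi'=z'v+\sqrt{1-B}\,(I-P)\psi$$
then satisfies
$$\mathbb E[\psi'\psi'^*\mid\psi,B]=(1-B)\psi\psi^*+BP .$$

The law of $\psi'$ is invariant under unitaries commuting with $P$. Also, $1-|\langle v,\psi'\rangle|^2$ is a product of independent $\mathrm{Beta}(d,1)$ and $\mathrm{Beta}(d-1,1)$ variables, so it is $\mathrm{Beta}(d-1,2)$. Hence $\psi'$ has density $d\,|\langle v,\cdot\rangle|^2$ with respect to the uniform law.

Now take $P=P_a$, with $a$ drawn independently with probability $w_a/d$. These densities average to 1, so $\psi'$ is uniform. By Jensen's inequality, for every convex function $f$ on Hermitian matrices,
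$$\mathbb Ef(\psi\psi^*)\ge\mathbb Ef\big((1-B)\psi\psi^*+BP_a\big).$$
Iterate with independent pairs $(B_k,a_k)$ and pass to the limit by bounded convergence. This gives
$$\mathbb Ef(\psi\psi^*)\ge\mathbb Ef\Big(\sum_kV_kP_{a_k}\Big),\qquad V_k=B_k\prod_{j<k}(1-B_j).$$

Let $\mu=\mathbb E\max_kV_k$. The labels are independent of the weights. So, given that the largest weight has label $a$, the sum has mean $\mu P_a+(1-\mu)I/d$. Therefore
$$\mathbb Ef(\psi\psi^*)\ge\operatorname{av}_af(\Phi_\mu(P_a)).$$
Taking $f(W)=\max_a\operatorname{tr}Y_aW$ proves (2) with $r=\mu$. Hence $r_d^*\ge\mu$.

The ranked $V_k$ have the Poisson–Dirichlet law with parameter $d$. They are distributed as the points of a Poisson process of intensity $d\,e^{-x}x^{-1}dx$, divided by their sum. That sum has mean $d$ and is independent of the normalized points [15]. The largest point has distribution function $e^{-dE_1(x)}$, so $\mu=\mu_d$.

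Since $E_1(x)\ge e^{-x}/(1+x)\ge e^{-2x}$,
$$d\mu_d\ge\frac12\int_0^d\frac{1-e^{-u}}u\,du\ge\frac{\log d+\gamma}2 .$$
Finally, $dE_1(x)\to\infty$ uniformly for $0<x\le\log d-2\log\log d$. So $d\mu_d\ge(1-o(1))\log d$. Together with $\mu_d\le r_d^*\le r_d$, this gives $\mu_d/r_d\to1$. ∎
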